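\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\DE}{D(\mathcal{E})}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nc}{\mathcal{N}_c^*}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Nakao's Integral and It\^o's Formula for Non-symmetric Dirichlet Forms by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short construction of Nakao's integral for a quasi-regular non-symmetric Dirichlet form and a short proof of the corresponding It\^o formula of Chen, Ma and Sun. One application of the Hahn--Banach theorem gives a maximal inequality which reduces both results to the semimartingale case.
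\vskip 0.4cm
\noindent{\bf Keywords:} Non-symmetric Dirichlet form, additive functional, Nakao's integral, Hahn--Banach theorem, It\^o's formula.
\end{abstract}

\section{Introduction}

Fix a metrizable Lusin space $E$, a $\sigma$-finite Borel measure $m$ on it, and a quasi-regular Dirichlet form $(\cE,\DE)$ on $L^2(E;m)$ which need not be symmetric. Let $X$ be the associated Markov process, with laws $P_x$ and cemetery $\partial$. Our terminology follows \cite{MR,FOT}. Elements of $\DE$ are represented by quasi-continuous versions vanishing at $\partial$, and $\DE_b$ consists of the bounded ones. For $u\in\DE$, Fukushima's decomposition
\begin{equation}\label{fuk}
A^{[u]}_t:=u(X_t)-u(X_0)=M^{[u]}_t+N^{[u]}_t
\end{equation}
splits the additive functional (AF) $A^{[u]}$ into a martingale AF of finite energy and a continuous AF (CAF) of zero energy. The paths of $N^{[u]}$ may have infinite variation, so an It\^o formula for $u(X)$ requires a substitute for the Stieltjes integral $\int_0^tv(X_s)\,dN^{[u]}_s$.

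For symmetric forms such an integral was found by Nakao \cite{N} and developed further in \cite{CFKZ,Ku}. The non-symmetric case is due to Chen, Ma and Sun \cite{CMS} and, independently, to Walsh \cite{W}. Let $\Nc$ be the class of CAFs
$$
N^{[w]}_t+\int_0^tf(X_s)\,ds+A^{(1)}_t-A^{(2)}_t,
$$
where $w\in\DE$, $f\in L^2(E;m)$, and $A^{(1)},A^{(2)}$ are positive CAFs (PCAFs) with finite Revuz measures. The main result of \cite{CMS} is that for $u\in\DE$ and $v\in\DE_b$ exactly one $C\in\Nc$ satisfies
\begin{equation}\label{char}
\lim_{t\downarrow0}\frac1tE_{h\cdot m}[C_t]=-\cE(u,vh),\qquad h\in\DE_b,
\end{equation}
and that It\^o's formula holds, for quasi-every starting point, with $C_t$ in the role of $\int_0^tv(X_s)\,dN^{[u]}_s$.

The known constructions pass through the symmetric part of $\cE$. In \cite{CMS} the integral is assembled from the energy measures of that part. A product formula is then obtained from Nakao's uniqueness theorem, the derivation property of the continuous martingale part, and a L\'evy system computation for the jump and killing parts. Induction and polynomial approximation complete the proof. Walsh splits $N^{[u]}$ along the Beurling--Deny decomposition of the symmetric part and uses the L\'evy systems of $X$ and of its dual. He also treats Riemann sums and functions locally in $\DE$, and \cite{CMS2} treats semi-Dirichlet forms; we do not consider these extensions. F\"ollmer's pathwise formula \cite{Fo} is another route, but it yields only the sum of the first-order terms, and in this generality only for $m$-almost every starting point (see the introduction of \cite{W}).

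We prove the result of \cite{CMS} without any of these tools. If $u$ is in the domain of the generator $L$, the integral must be $\int_0^t(vLu)(X_s)\,ds$, and $\int_E(vLu)h\,dm=-\cE(u,vh)$. Since $\DE_b$ is an algebra, this is a functional of $h\in\DE_b$ whose norm is bounded in terms of the energy norm of $u$, without reference to $Lu$. We show that this dual norm controls the supremum of the CAF. The integral and It\^o's formula then extend from $D(L)$ by continuity, and Nakao's uniqueness theorem comes out as a consequence.

Several ingredients have appeared before. Describing a CAF by a functional on $\DE_b$ is Nakao's idea (see also \cite{W}), and CAFs attached to elements of $\DE^*$ are used in \cite{ERST}. Lemma \ref{HB} is a form of the classical duality between sums and intersections of Banach spaces \cite[Section 2.7]{BL}. The space $\DE^*+L^1$ occurs in the description of smooth measures by Boccardo, Gallou\"et and Orsina \cite{BGO} and by Klimsiak and Rozkosz \cite{KR}. Applying It\^o's formula to resolvent approximations is an old device; Bouleau \cite[Lemma 3]{B} uses it to identify continuous martingale parts. Our contribution is to use the duality to control the zero energy terms in that approximation.

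Section 2 constructs and characterizes the integral. Section 3 proves It\^o's formula.

\section{Construction of stochastic integrals for CAFs}

By the transfer method \cite[Chapter VI]{MR} we may suppose that the form is regular and $X$ is a Hunt process. Write $(f,h)=\int_Efh\,dm$, $\cE_1=\cE+(\cdot,\cdot)$ and $\|u\|=\cE_1(u,u)^{1/2}$. The sector condition gives a $K\ge1$ such that $|\cE(u,w)|$ and $|\cE_1(u,w)|$ are at most $K\|u\|\|w\|$. The generator, semigroup and resolvent are $L$, $T_t$ and $G_\alpha$. We use the following standard facts.

\begin{itemize}
\item[(F1)] (\cite[Theorem I.2.13 and Section I.4]{MR}.) For $u\in\DE$ the functions $kG_ku\in D(L)$ converge to $u$ in $\DE$, and $\|kG_ku\|_\infty\le\|u\|_\infty$. The space $\DE_b$ is an algebra, with $\|vh\|\le\|v\|_\infty\|h\|+\|h\|_\infty\|v\|$. If $u_1,\dots,u_n\in\DE$ and $F$ is Lipschitz on a cube containing $0$ and the range of $u=(u_1,\dots,u_n)$, then $F(u)-F(0)$ is in $\DE$ and has norm at most $\mathrm{Lip}(F)\sum_i\|u_i\|$.

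\item[(F2)] (\cite[Theorem VI.2.5]{MR}, \cite[Section 5.1]{O}.) The decomposition \eqref{fuk} is linear in $u$. The Revuz measure of $\langle M^{[u]}\rangle$ has mass at most $2\cE(u,u)$. If $u\in D(L)$, then $N^{[u]}_t=\int_0^tLu(X_s)\,ds$.

\item[(F3)] (\cite[Theorem 2.3.8]{O}, \cite[Lemmas 4.3 and 4.7]{Kim}; cf.\ \cite[Section 5.1]{FOT}.) Let $\hat S_{00}$ be the set of probability measures of finite energy integral with bounded $1$-copotential. A nearly Borel set is exceptional if and only if it is null for all $\nu\in\hat S_{00}$. Thus an identity between AFs holds $P_x$-a.s.\ for q.e.\ $x$ once it holds $P_\nu$-a.s.\ for all such $\nu$. For $w\in\DE$, $\eps>0$ and a PCAF $A$ with Revuz measure $\mu_A$,
$$
P_\nu\Big(\sup_{t\le T}|w(X_t)|>\eps\Big)\le\frac{c\|w\|}{\eps},\qquad E_\nu[A_T]\le c\,\mu_A(E).
$$
\end{itemize}
Here and below $\nu\in\hat S_{00}$, $T>0$, and $c$ denotes constants independent of the functions, the AFs and $\eps$, but depending on $\nu$ and $T$. By (F2) and (F3),
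\begin{equation}\label{mart}
E_\nu\big[(M^{[w]}_T)^2\big]=E_\nu\big[[M^{[w]}]_T\big]\le c\|w\|^2.
\end{equation}

Give $\DE_b$ the norm $\|h\|_b=\max(\|h\|,\|h\|_\infty)$, and let $\|\cdot\|_*$ be the dual norm. Let $Z$ be the Banach space $\DE\times L^1(E;m)$ with norm $\|(w,g)\|_Z=\|w\|+\|g\|_1$. Each $z=(w,g)\in Z$ determines a functional on $\DE_b$ and a CAF:
$$
\ell_z(h):=-\cE_1(w,h)+(g,h),\qquad C^z_t:=N^{[w]}_t+\int_0^t(g-w)(X_s)\,ds.
$$
Clearly $\|\ell_z\|_*\le K\|z\|_Z$. By \eqref{fuk},
$$
\sup_{t\le T}|C^z_t|\le(2+T)\sup_{t\le T}|w(X_t)|+\sup_{t\le T}|M^{[w]}_t|+\int_0^T|g|(X_s)\,ds,
$$
so (F3), \eqref{mart} and Doob's inequality give
\begin{equation}\label{crude}
P_\nu\Big(\sup_{t\le T}|C^z_t|>\eps\Big)\le\frac{c\|z\|_Z}{\eps}.
\end{equation}
Since $(1-L)G_1f=f$, both $\ell_z$ and $C^z$ vanish when $z$ is in the subspace
$$
Z_0:=\{(G_1f,f):f\in L^1(E;m)\cap L^2(E;m)\}.
$$

\begin{lem}\label{HB}
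For every $z\in Z$ we have $\mathrm{dist}(z,Z_0)\le\|\ell_z\|_*$.
\end{lem}

\begin{proof}
The Hahn--Banach theorem gives a linear functional $\Lambda$ on $Z$, of norm at most $1$, with $\Lambda|_{Z_0}=0$ and $\Lambda(z)=\mathrm{dist}(z,Z_0)$. By the Lax--Milgram theorem and $(L^1)^*=L^\infty$, there are $h\in\DE$ and $h'\in L^\infty(E;m)$ with $\|h'\|_\infty\le1$ such that
$$
\Lambda(w,g)=-\cE_1(w,h)+(g,h'),\qquad(w,g)\in Z.
$$
From $\|h\|^2=-\Lambda(h,0)\le\|h\|$ we get $\|h\|\le1$. The condition $\Lambda|_{Z_0}=0$ says that $(f,h)=(f,h')$ for all $f\in L^1\cap L^2$, so $h=h'$. Hence $h\in\DE_b$, $\|h\|_b\le1$, and $\mathrm{dist}(z,Z_0)=\ell_z(h)\le\|\ell_z\|_*$.
\end{proof}

\begin{thm}\label{max}
The space $\cR:=\{\ell_z:z\in Z\}$ is closed in the dual of $\DE_b$. The formula $C(\ell_z):=C^z$ defines a linear map from $\cR$ to the CAFs, and
\begin{equation}\label{maxineq}
P_\nu\Big(\sup_{t\le T}|C(\ell)_t|>\eps\Big)\le\frac{c\|\ell\|_*}{\eps},\qquad\ell\in\cR,\ \eps>0.
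\end{equation}
\end{thm}

\begin{proof}
Subtracting an element of $Z_0$ from $z$ changes neither $\ell_z$ nor $C^z$. So by Lemma \ref{HB} we may replace $\|z\|_Z$ by $\|\ell_z\|_*$ in \eqref{crude}. In particular $\ell_z=0$ implies $C^z=0$, by (F3). Thus $C$ is well defined and satisfies \eqref{maxineq}. Moreover
$$
\mathrm{dist}(z,Z_0)\le\|\ell_z\|_*\le K\,\mathrm{dist}(z,Z_0),
$$
so $\cR$ is isomorphic to the Banach space $Z/\overline{Z_0}$ and is therefore closed.
\end{proof}

Let $f\in L^2(E;m)$ and $u\in\DE$. Taking $z=(-G_1f,0)$ and $z=(u-G_1u,0)$, we find that $(f,\cdot)$ and $-\cE(u,\cdot)$ belong to $\cR$, with
\begin{equation}\label{examples}
C\big((f,\cdot)\big)_t=\int_0^tf(X_s)\,ds,\qquad C\big(-\cE(u,\cdot)\big)=N^{[u]}.
\end{equation}

The integrands in It\^o's formula need not vanish at $\partial$, so we adjoin the constants to $\DE_b$. Let $\cV$ be the set of functions $v$ on $E\cup\{\partial\}$ with $v-v(\partial)\in\DE_b$, and put $\|v\|_\cV=|v(\partial)|+2\|v-v(\partial)\|_b$. For $u\in\DE$ and $v\in\cV$ set
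$$
\ell_{u,v}(h):=-\cE(u,vh),\qquad h\in\DE_b.
$$
By (F1) we have $\|vh\|\le\|v\|_\cV\|h\|_b$, and hence
\begin{equation}\label{bilin}
\|\ell_{u,v}\|_*\le K\|u\|\,\|v\|_\cV.
\end{equation}

\begin{lem}\label{member}
For all $u\in\DE$ and $v\in\cV$ we have $\ell_{u,v}\in\cR$. If $u\in D(L)$, then $C(\ell_{u,v})_t=\int_0^t(vLu)(X_s)\,ds$.
\end{lem}

\begin{proof}
If $u\in D(L)$, then $\ell_{u,v}=(vLu,\cdot)$ and \eqref{examples} applies. The general case follows from \eqref{bilin}, because $D(L)$ is dense in $\DE$ and $\cR$ is closed.
\end{proof}

\begin{defin}\label{def}
For $u\in\DE$ and $v\in\cV$, put
\begin{align*}
\int_0^tv(X_s)\,dN^{[u]}_s&:=C(\ell_{u,v})_t,\\
\int_0^tv(X_{s-})\,dA^{[u]}_s&:=\int_0^tv(X_{s-})\,dM^{[u]}_s+\int_0^tv(X_s)\,dN^{[u]}_s.
\end{align*}
\end{defin}

The integral is bilinear in $(u,v)$, and by \eqref{examples} the integral of $1$ against $N^{[u]}$ is $N^{[u]}$. To check that it is Nakao's integral we need two more standard facts, which play no part in Section 3.

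\begin{itemize}
\item[(F4)] (\cite[Theorem 3.4]{AFRS}.) For $w,h\in\DE$, $\lim_{t\downarrow0}t^{-1}(w-T_tw,h)=\cE(w,h)$.

\item[(F5)] (\cite[Theorem 2.2.4 and Lemma 5.4.1]{FOT}; see \cite[Chapter 5]{O} for the non-symmetric case.) Every smooth measure $\mu$ is carried by the union of an increasing sequence of closed sets $F_k$ such that each $1_{F_k}\mu$ has finite energy integral. If $\mu$ has finite energy integral, its $1$-potential $p\in\DE$ satisfies $\cE_1(p,h)=\int h\,d\mu$ for $h\in\DE$, and its PCAF is $\int_0^tp(X_s)\,ds-N^{[p]}_t$.
\end{itemize}

\begin{prop}\label{nakao}
We have $C(\cR)=\Nc$, and
\begin{equation}\label{limit}
\lim_{t\downarrow0}\frac1tE_{h\cdot m}[C(\ell)_t]=\ell(h),\qquad\ell\in\cR,\ h\in\DE_b.
\end{equation}
Consequently $\int_0^tv(X_s)\,dN^{[u]}_s$ is the unique element of $\Nc$ satisfying \eqref{char}.
\end{prop}

\begin{proof}
For $z=(w,g)$,
$$
E_{h\cdot m}[C^z_t]=(T_tw-w,h)+\int_0^t(T_sg-T_sw,h)\,ds.
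$$
So \eqref{limit} follows from (F4) and the strong continuity of $T_t$ on $L^1$ and $L^2$.

The inclusion $C(\cR)\subset\Nc$ is clear. For the converse, by \eqref{examples} it suffices to consider a PCAF $A$ with finite Revuz measure $\mu$. Take $F_k$ as in (F5), and put $\ell(h)=\int h\,d\mu$ and $\ell_k(h)=\int_{F_k}h\,d\mu$. By (F5), $\ell_k\in\cR$ and $C(\ell_k)_t=\int_0^t1_{F_k}(X_s)\,dA_s$. As $k\to\infty$,
$$
\|\ell-\ell_k\|_*\le\mu(E\setminus F_k)\to0,\qquad E_\nu\Big[\sup_{t\le T}|A_t-C(\ell_k)_t|\Big]\le c\,\mu(E\setminus F_k)\to0.
$$
Theorem \ref{max} now gives $\ell\in\cR$ and $A=C(\ell)$.

Finally, every element of $\Nc$ has the form $C(\ell)$, and by \eqref{limit} it satisfies \eqref{char} exactly when $\ell=\ell_{u,v}$.
\end{proof}

\begin{rem}
Since \eqref{char} characterizes the integral of \cite{CMS}, the two integrals agree. Here, for comparison only, is a direct check against the explicit formula of \cite[Definition 2.4]{CMS}, by the computation made there. Let $\tilde\cE$ be the symmetric part of $\cE$ and $\tilde\mu$ its energy measure. For $v\in\DE_b$ that formula is
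$$
C^{(w,0)}_t-\tfrac12B_t-\int_0^t\big((u^*-u)v\big)(X_s)\,ds,
$$
where $\tilde\cE_1(u^*,\cdot)=\cE_1(u,\cdot)$, $\cE_1(w,h)=\frac12\int v\,d\tilde\mu_{\langle h,u^*\rangle}$ for all $h\in\DE$, and $B$ has the finite signed Revuz measure $\tilde\mu_{\langle v,u^*\rangle}$. By \eqref{examples} and the last proof, this CAF is $C(\ell)$ with
\begin{align*}
-\ell(h)&=\tfrac12\int v\,d\tilde\mu_{\langle h,u^*\rangle}+\tfrac12\int h\,d\tilde\mu_{\langle v,u^*\rangle}+(u^*-u,vh)\\
&=\tilde\cE(u^*,vh)+(u^*-u,vh)=\cE(u,vh).
\end{align*}
The second equality comes from the formula $\int f\,d\tilde\mu_{\langle g,h\rangle}=\tilde\cE(g,fh)+\tilde\cE(h,fg)-\tilde\cE(gh,f)$ for $f,g,h\in\DE_b$ \cite[Theorem 5.2.3]{FOT}, applied twice with $g$ a truncation of $u^*$, and a passage to the limit.
\end{rem}

\begin{thm}\label{cont}
Let $u_k\to u$ in $\DE$. Let $v_k,v\in\cV$ satisfy $\sup_k\|v_k\|_\cV<\infty$ and $\|v_k-v\|_2\to0$. Then for all $\nu\in\hat S_{00}$ and $T>0$,
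$$
\sup_{t\le T}\Big|\int_0^tv_k(X_s)\,dN^{[u_k]}_s-\int_0^tv(X_s)\,dN^{[u]}_s\Big|\longrightarrow0\quad\text{in $P_\nu$-probability.}
$$
Along a subsequence, the convergence holds for all $T$, $P_x$-a.s.\ for q.e.\ $x$.
\end{thm}

\begin{proof}
Let $a$ bound $\|v\|_\cV$ and all the $\|v_k\|_\cV$. For $w\in D(L)$,
$$
\ell_{u_k,v_k}-\ell_{u,v}=\ell_{u_k-w,v_k}+\ell_{w-u,v}+\big((v_k-v)Lw,\cdot\big).
$$
By \eqref{bilin} and the Cauchy--Schwarz inequality,
$$
\|\ell_{u_k,v_k}-\ell_{u,v}\|_*\le Ka\big(\|u_k-w\|+\|w-u\|\big)+\|v_k-v\|_2\|Lw\|_2.
$$
Letting $k\to\infty$ and then $w\to u$ shows that the left side tends to $0$, and \eqref{maxineq} gives the first claim. For the second, choose a subsequence along which these norms are summable, and use \eqref{maxineq}, the Borel--Cantelli lemma and (F3).
\end{proof}

\section{It\^o's formula}

We write $\Phi_i$ and $\Phi_{ij}$ for the first and second partial derivatives of $\Phi$, $M^c$ for the continuous part of a martingale $M$, and $\Delta Y_s=Y_s-Y_{s-}$. As usual, brackets and martingale integrals are taken in their AF versions, which serve under every $P_\nu$. The following is \cite[Theorem 3.4]{CMS}. The product formula \cite[Theorem 3.3]{CMS} is the case $\Phi(x)=x_1x_2$.

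\begin{thm}\label{ito}
Let $\Phi\in C^2(\mathbb R^n)$ and $u=(u_1,\dots,u_n)$ with each $u_i\in\DE_b$. Then $\Phi_i(u)\in\cV$, and for q.e.\ $x$, $P_x$-a.s.\ for all $t\ge0$,
\begin{align}
\Phi(u(X_t))-\Phi(u(X_0))={}&\sum_{i=1}^n\int_0^t\Phi_i(u(X_{s-}))\,dA^{[u_i]}_s\nonumber\\
&+\frac12\sum_{i,j=1}^n\int_0^t\Phi_{ij}(u(X_s))\,d\langle M^{[u_i],c},M^{[u_j],c}\rangle_s\label{itof}\\
&+\sum_{0<s\le t}\Big[\Delta\Phi(u(X_s))-\sum_{i=1}^n\Phi_i(u(X_{s-}))\Delta u_i(X_s)\Big].\nonumber
\end{align}
\end{thm}

\begin{proof}
Let $Q$ be a compact cube centred at $0$ which contains the range of $u$. Each $\Phi_i$ is Lipschitz on $Q$, so $\Phi_i(u)\in\cV$ by (F1). Put $Y=u(X)$ and $M^i=M^{[u_i]}$.

We first merge the last two terms of \eqref{itof}. The continuous functions
$$
\Psi_{ij}(a,b):=\int_0^1(1-r)\,\Phi_{ij}(a+r(b-a))\,dr
$$
satisfy $\Psi_{ij}(a,a)=\frac12\Phi_{ij}(a)$ and, by Taylor's formula,
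$$
\Phi(b)-\Phi(a)-\sum_i\Phi_i(a)(b_i-a_i)=\sum_{i,j}\Psi_{ij}(a,b)(b_i-a_i)(b_j-a_j).
$$
Since $N^{[u_i]}$ is continuous, $[M^i,M^j]_t=\langle M^{i,c},M^{j,c}\rangle_t+\sum_{0<s\le t}\Delta Y^i_s\Delta Y^j_s$. Hence the series in \eqref{itof} converges absolutely, and \eqref{itof} is the same as
\begin{align}
\Phi(Y_t)-\Phi(Y_0)={}&\sum_i\int_0^t\Phi_i(u(X_s))\,dN^{[u_i]}_s+\sum_i\int_0^t\Phi_i(Y_{s-})\,dM^i_s\nonumber\\
&+\sum_{i,j}\int_0^t\Psi_{ij}(Y_{s-},Y_s)\,d[M^i,M^j]_s.\label{ito2}
\end{align}
By (F3) it is enough to prove \eqref{ito2} on $[0,T]$ under $P_\nu$, for fixed $T>0$ and $\nu\in\hat S_{00}$.

Put $u^k=(kG_ku_1,\dots,kG_ku_n)$, $Y^k=u^k(X)$ and $M^{k,i}=M^{[u^k_i]}$. By (F1) we may take $u^k$ with values in $Q$. Since $u^k_i\in D(L)$, the process $Y^k$ is a semimartingale. By (F2) and Lemma \ref{member}, formula \eqref{ito2} for $u^k$ is just the classical It\^o formula \cite[Section II.7]{P}. We show that each of its terms converges, uniformly on $[0,T]$ in $P_\nu$-probability, to the corresponding term for $u$.

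Since $u^k_i\to u_i$ in $\DE$, (F3) and \eqref{mart} give
\begin{equation}\label{conv}
\sup_{t\le T}|Y^k_t-Y_t|\to0\ \text{ in probability},\qquad E_\nu\big[[M^{k,i}-M^i]_T\big]\to0.
\end{equation}
This settles the left side of \eqref{ito2}. It also shows that the integrands $\Phi_i(Y^k_{s-})$ and $\Psi_{ij}(Y^k_{s-},Y^k_s)$ differ from their counterparts for $Y$ by at most some $\eta_k$ on $(0,T]$, where $\eta_k\to0$ in probability. All these integrands, and the $\eta_k$, are bounded by a constant $\kappa$.

(i) {\it The zero energy integrals.} As $\Phi_i$ is Lipschitz on $Q$, the functions $\Phi_i(u^k)$ are bounded in $\cV$ by (F1), and $\|\Phi_i(u^k)-\Phi_i(u)\|_2\to0$. So Theorem \ref{cont} applies.

(ii) {\it The martingale integrals.} By Doob's inequality,
\begin{multline*}
E_\nu\Big[\sup_{t\le T}\Big|\int_0^t\Phi_i(Y^k_{s-})\,dM^{k,i}_s-\int_0^t\Phi_i(Y_{s-})\,dM^i_s\Big|^2\Big]\\
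\le8E_\nu\big[\kappa^2[M^{k,i}-M^i]_T+\eta_k^2[M^i]_T\big].
\end{multline*}
This tends to $0$ by \eqref{conv} and dominated convergence.

(iii) {\it The bracket integrals.} Write
$$
[M^{k,i},M^{k,j}]-[M^i,M^j]=[M^{k,i}-M^i,M^{k,j}]+[M^i,M^{k,j}-M^j].
$$
By the Kunita--Watanabe inequality, the $(i,j)$ terms for $u^k$ and for $u$ differ on $[0,T]$ by at most
$$
\kappa[M^{k,i}-M^i]_T^{1/2}[M^{k,j}]_T^{1/2}+\kappa[M^i]_T^{1/2}[M^{k,j}-M^j]_T^{1/2}+\eta_k[M^i]_T^{1/2}[M^j]_T^{1/2}.
$$
This tends to $0$ in probability by \eqref{mart} and \eqref{conv}.

Letting $k\to\infty$ gives \eqref{ito2}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFRS} S. Albeverio, R.-Z. Fan, M. R\"ockner and W. Stannat, A remark on coercive forms and associated semigroups, Oper. Theory Adv. Appl. 78 (1995), 1--8.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An Introduction}, Springer, 1976.

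\bibitem{BGO} L. Boccardo, T. Gallou\"et and L. Orsina, Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 539--551.

\bibitem{B} N. Bouleau, D\'ecomposition de l'\'energie par niveau de potentiel, Lecture Notes in Math. 1096, Springer, 1984, 149--172. English translation: arXiv:2608.14069.

\bibitem{CMS} C.-Z. Chen, L. Ma and W. Sun, Stochastic calculus for Markov processes associated with non-symmetric Dirichlet forms, arXiv:1111.3257 (2011).

\bibitem{CMS2} C.-Z. Chen, L. Ma and W. Sun, Stochastic calculus for Markov processes associated with semi-Dirichlet forms, Tohoku Math. J. 70 (2018), 97--119.

\bibitem{CFKZ} Z.-Q. Chen, P. J. Fitzsimmons, K. Kuwae and T.-S. Zhang, Stochastic calculus for symmetric Markov processes, Ann. Probab. 36 (2008), 931--970.

\bibitem{ERST} M. Erbar, C. Rigoni, K.-T. Sturm and L. Tamanini, Tamed spaces -- Dirichlet spaces with distribution-valued Ricci bounds, arXiv:2009.03121 (2020).

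\bibitem{Fo} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es, Lecture Notes in Math. 850, Springer, 1981, 143--150.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, 1994.

\bibitem{Kim} J. H. Kim, Stochastic calculus related to non-symmetric Dirichlet forms, Osaka J. Math. 24 (1987), 331--371.

\bibitem{KR} T. Klimsiak and A. Rozkosz, On the structure of bounded smooth measures associated with a quasi-regular Dirichlet form, arXiv:1410.4927 (2014).

\bibitem{Ku} K. Kuwae, Stochastic calculus over symmetric Markov processes without time reversal, Ann. Probab. 38 (2010), 1532--1569.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{N} S. Nakao, Stochastic calculus for continuous additive functionals of zero energy, Z. Wahrsch. Verw. Gebiete 68 (1985), 557--578.

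\bibitem{O} Y. Oshima, {\it Lectures on Dirichlet Spaces}, Universit\"at Erlangen--N\"urnberg, 1988.

\bibitem{P} P. Protter, {\it Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{W} A. Walsh, Stochastic integration with respect to additive functionals of zero quadratic variation, Bernoulli 19 (2013), 2414--2436.

\end{thebibliography}

\end{document}
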